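\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Char}{char}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ck}{\mathrm{ck}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pbar}{{\bar{\mathfrak{p}}}}
\newcommand{\m}{\mathfrak{m}}

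\begin{document}

\title[Comparing anticyclotomic Selmer groups: a short proof]{A short proof of the comparison theorem for anticyclotomic Selmer groups of congruent modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hatley and Lei on the anticyclotomic Iwasawa invariants of congruent modular forms under the Heegner hypothesis: the $\mu$-invariants vanish together, and the $\lambda$-invariants then satisfy an explicit formula. Given the known coranks of two Selmer groups, the proof needs only Tate's duality and Euler characteristic theorems and two lemmas of commutative algebra. The formula for $\lambda$ is false as originally stated. We prove a corrected version, and show by an example that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Greenberg and Vatsal \cite{GV} discovered that the residual representation of a $p$-ordinary elliptic curve governs its cyclotomic Iwasawa invariants. It decides whether $\mu$ vanishes, and if so it determines $\lambda$ up to local terms. Their method was extended to Hida families in \cite{EPW}, and to anticyclotomic $\Z_p$-extensions in \cite{PW,CKL}. In all of these works the Selmer groups are cotorsion.

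Under the Heegner hypothesis, the anticyclotomic Selmer group of a modular form $f$ has corank one. Hatley and Lei \cite{HL19} treated this case by studying four Selmer groups together. These are indexed by pairs $\cL$ of relaxed ($\emptyset$), ordinary ($\Gr$) or strict ($0$) conditions at the two primes above $p$. Their theorem on congruent forms $f$ and $g$ has two parts. The first says that $\mu_\cL(f)=0$ if and only if $\mu_\cL(g)=0$. The second compares $\lambda$-invariants when the $\mu$-invariants vanish. In its correct form, it says that
\begin{equation}\label{eq:invariant}
\lambda_\cL(f)+\delta(\Sigma_0,f)+e_\cL\,\lambda(\ck(f))
\end{equation}
does not change when $f$ is replaced by $g$. Here $\delta(\Sigma_0,f)$ is a sum of local terms, $\ck(f)$ is the cokernel of a localization map, and
\begin{equation}\label{eq:e}
e_{\emptyset,0}=0,\qquad e_{\Gr,0}=e_{\Gr,\emptyset}=1,\qquad e_{\Gr,\Gr}=2.
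\end{equation}

We prove both parts, in Theorems \ref{thm:mu} and \ref{thm:lambda}. The first is \cite[Theorem 4.3]{HL19}. The second is not literally \cite[Theorems 5.5 and 5.8]{HL19}, where the correction terms have the opposite sign and $e_{\Gr,\emptyset}$ and $e_{\Gr,\Gr}$ are each smaller by one. Those statements are false (see Section \ref{sec:example}). Hatley and Lei themselves reported an error in them in \cite{HL21}, and gave a formula with error terms of another kind, which they amended in the appendix to \cite{Ngu}.

The shortest route to \eqref{eq:invariant} that we know in the literature joins two results, as Nguyen does in \cite{Ngu}. One is the case $\cL=\{\emptyset,0\}$, proved in weight two by Lei, M\"uller and Xia \cite[\S3]{LMX}. They use twisting arguments to show that a global-to-local map is surjective and that a dual Selmer group has no finite submodules, and they assume that local invariants at $p$ vanish in order to control the residual Selmer group. The other is a relation among the four Selmer groups of a single form, due to Castella \cite[Lemma 2.3 and Appendix A]{Cas}; see also \cite{Wan}. Following \cite{AH}, it is proved by applying a structure theorem of Mazur and Rubin at infinitely many characters, together with a uniform control theorem.

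None of these arguments is needed here. We start from the fact that the cochains computing the Selmer group are injective modules over the Iwasawa algebra. After contractible summands are discarded, the Selmer group becomes the kernel of a matrix. This gives residual control and identifies the compact Selmer group. For $\cL=\{\emptyset,0\}$ the matrix is square, so $\lambda$ can be read from its determinant modulo a uniformizer. Castella's relation reduces to global duality and a length computation over a discrete valuation ring. The divisibility hypothesis (H.div) of \cite{HL19} is not required.

The complex we use is one of Nekov\'a\v{r}'s Selmer complexes \cite{Nek}, and representing such complexes by matrices is a familiar part of his theory; see \cite{CS} for a recent use of Selmer complexes in this setting. Dropping the local conditions away from $p$ is the idea of \cite{GV}. The description of the compact Selmer group as a linear dual goes back to Perrin-Riou \cite{PR}.

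Section \ref{sec:algebra} contains the algebra, which Section \ref{sec:selmer} applies to Selmer groups. The results on $\mu$ and $\lambda$ follow in Sections \ref{sec:mu} and \ref{sec:lambda}. Section \ref{sec:example} compares our formula with the earlier ones.

\subsection{Notation and Assumptions}\label{sec:notation}

Let $p$ be an odd prime and $K$ an imaginary quadratic field in which $p=\p\pbar$ splits. Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension, with Galois group $\Gamma$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. Put $\Lambda=\cO[[\Gamma]]$, with maximal ideal $\m$, and $\Omega=\Lambda/\varpi$. We write $M^\vee$ for the Pontryagin dual of $M$, and $M^*=\Hom_\Lambda(M,\Lambda)$. If $M$ is finitely generated, $\Char(M)$, $\mu(M)$ and $\lambda(M)$ are the characteristic ideal and Iwasawa invariants of its torsion submodule.

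For a newform $f\in S_{2r}(\Gamma_0(N))$ with coefficients in $\cO$, let $T=T_f$ be a stable lattice in the self-dual twist of its Galois representation. Put $\bar T=T/\varpi$ and $A=T\otimes\Q_p/\Z_p$. All forms are assumed to satisfy the following conditions.
\begin{itemize}
\item[] \textbf{(ord)} We have $p\nmid N(2r-1)!$ and $a_p(f)\in\cO^\times$.
\item[] \textbf{(Heeg)} Every prime dividing $N$ splits in $K$.
\item[] \textbf{(irr)} The $k[G_\Q]$-module $\bar T$ is irreducible.
\item[] \textbf{(rank)} The dual Selmer groups $\X_{\Gr,\Gr}$ and $\X_{\emptyset,0}$ of \S\ref{sec:defs} have $\Lambda$-ranks $1$ and $0$, respectively.
\end{itemize}
We call $f$ and $g$ \emph{congruent} if $\bar T_f\simeq\bar T_g$ as $k[G_\Q]$-modules.

The first three conditions are among the hypotheses of \cite{HL19}. The fourth is the input from the theory of Heegner classes, which \cite{HL19} also imports. Its first assertion is \cite[Theorem B]{How2} in weight two and \cite[Theorem 1.1]{LV} in higher weight. For its second assertion see \cite[Appendix A]{Cas} and \cite[Theorem 1.5]{KO}. The remaining admissibility conditions of \cite{HL19}, and the standing hypotheses of these sources (such as large Galois image), matter to us only because they guarantee \textbf{(rank)}.

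Fix a finite set of rational primes other than $p$, all split in $K$, containing the prime divisors of the levels under consideration. Let $\Sigma_0$ be the set of primes of $K$ above them, let $\Sigma=\Sigma_0\cup\{\p,\pbar,\infty\}$, and let $G$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. For the theorems of Tate and Poitou we refer to \cite[Chapters VII and VIII]{NSW}.

\section{Two lemmas on $\Lambda$-modules}\label{sec:algebra}

\subsection{A result on complexes}

Call a $\Lambda$-module \emph{discrete} if each of its elements is killed by a power of $\m$. A discrete injective module $I$ is the injective hull of $I[\m]$, and the injective hull of $k$ is $\Lambda^\vee$. The next proof is the usual construction of a minimal complex.

\begin{lemma}\label{lem:complex}
Let $I^0\to I^1\to\cdots$ be a complex of discrete injective $\Lambda$-modules. Suppose that the numbers $h^i=\dim_k H^i(I^\bullet[\m])$ are finite and that $h^0=0$.
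\begin{enumerate}[(i)]
\item For every $\Lambda$-module $P$, the natural map
\[
H^1(\Hom_\Lambda(P,I^\bullet))\to\Hom_\Lambda(P,H^1(I^\bullet))
\]
is an isomorphism.
\item There is an exact sequence $\Lambda^{h^2}\to\Lambda^{h^1}\to H^1(I^\bullet)^\vee\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$. Choose a complement $W$ to the kernel of $d$ in the vector space $I^i[\m]$, and an injective hull $J\subset I^i$ of $W$. Since $d$ is injective on $W$, it is injective on $J$. The contractible subcomplex $J\xrightarrow{\sim}dJ$ is a direct summand of $I^\bullet$: take any retraction $\pi\colon I^{i+1}\to dJ$, and use $(d|_J)^{-1}\pi d$ in degree $i$. Replacing $I^\bullet$ by the complementary summand affects neither the hypotheses nor the conclusions. As $d(I^i[\m])=dW\subset dJ$, the new complex satisfies $d(I^i[\m])=0$.

Do this for $i=0,1,2$ in turn. Then $\dim_k I^i[\m]=h^i$, and so $I^i\simeq(\Lambda^\vee)^{h^i}$, for $i\le2$. Thus $I^0=0$ and
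\[
H^1(I^\bullet)=\ker\bigl((\Lambda^\vee)^{h^1}\to(\Lambda^\vee)^{h^2}\bigr).
\]
Now (i) holds because $\Hom_\Lambda(P,-)$ preserves kernels, and (ii) follows by duality.
\end{proof}

\subsection{Results on Iwasawa invariants}

\begin{lemma}\label{lem:modules}
Let $M$ be a finitely generated $\Lambda$-module.
\begin{enumerate}[(i)]
\item We have $\mu(M)=0$ if and only if $\rank_\Omega M/\varpi=\rank_\Lambda M$.
\item If $M$ is torsion, is the cokernel of a square matrix, and has $\mu(M)=0$, then $\lambda(M)=\dim_k M/\varpi$.
\item If $M_0\subset M$ is a torsion submodule, then $\Char(M)=\Char(M_0)\Char(M/M_0)$.
\item Let $u\colon U\to M$ be a map of finitely generated modules of rank one, with $U$ torsion-free and $\coker u$ torsion. Then $u^*\colon M^*\to U^*$ has torsion cokernel, and
\[
\Char(\coker u)=\Char(M)\Char(\coker u^*).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both conditions say that $M_{(\varpi)}$ is free over the discrete valuation ring $\Lambda_{(\varpi)}$.

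(ii) The determinant of the matrix generates $\Char(M)$. Both numbers equal the valuation of its image in the discrete valuation ring $\Omega$.

(iii) The torsion submodule of $M/M_0$ is $M_{\mathrm{tor}}/M_0$.

(iv) Localize at a height one prime, with local ring $R$. Then $U=R$ and $M=R\oplus F$ with $F$ of finite length, and $u(1)=(a,t)$ with $a\ne0$. Hence $\coker u$ is an extension of $R/a$ by $F$, while $\coker u^*=R/a$.
\end{proof}

\section{Selmer groups and Selmer complexes}\label{sec:selmer}

\subsection{Definitions and global duality}\label{sec:defs}

Let $\Psi\colon G\to\Gamma\subset\Lambda^\times$ be the tautological character, and put
\[
\bT=T\otimes_\cO\Lambda(\Psi^{-1}),\qquad \bA=\bT\otimes_\Lambda\Lambda^\vee .
\]
Then $\bA[\m]\simeq\bar T$ and $\Hom_\Lambda(\Lambda^\vee,\bA)=\bT$. By Shapiro's lemma, the cohomology of $\bA$ over $K$ is that of $A$ over $K_\infty$.

A prime $v\in\Sigma_0$ is finitely decomposed in $K_\infty$ by \cite{Bri}. Hence
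\[
H_v:=H^1(K_v,\bA)=\bigoplus_{w\mid v}H^1(K_{\infty,w},A)
\]
contains no nonzero unramified class, and $H_v^\vee$ is finitely generated over $\cO$ (see \cite[\S2]{GV}). Put $\delta(\Sigma_0,f)=\sum_{v\in\Sigma_0}\lambda(H_v^\vee)$.

For $v\mid p$, ordinarity gives an exact sequence $0\to T'\to T\to T''\to0$ of $G_{K_v}$-modules, with $T'$ and $T''$ free of rank one. Inertia acts on them by $\epsilon^r$ and $\epsilon^{1-r}$, where $\epsilon$ is the cyclotomic character. Each $W\in\{\bT,\bA,\bA[\varpi],\bar T\}$ inherits a submodule $W'$ and a quotient $W''$. Let $\cL=\{\cL_\p,\cL_\pbar\}$ be an ordered pair of symbols from $\{\emptyset,\Gr,0\}$, and put
\[
W_v^-=\begin{cases}0&\text{if }\cL_v=\emptyset,\\ W''&\text{if }\cL_v=\Gr,\\ W&\text{if }\cL_v=0.\end{cases}
\]
We define
\begin{align*}
\Sel^{\Sigma_0}_\cL(W)&=\ker\Bigl(H^1(G,W)\to\bigoplus_{v\mid p}H^1(K_v,W_v^-)\Bigr),\\
\Sel_\cL(\bA)&=\ker\Bigl(\Sel^{\Sigma_0}_\cL(\bA)\to\bigoplus_{v\in\Sigma_0}H_v\Bigr),
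\end{align*}
and write
\[
\X_\cL=\Sel_\cL(\bA)^\vee,\qquad \X_\cL^{\Sigma_0}=\Sel^{\Sigma_0}_\cL(\bA)^\vee,\qquad S_\cL=\Sel_\cL^{\Sigma_0}(\bT).
\]
These are the groups of \cite[\S3]{HL19}. (The compact group $S_\cL$ needs no condition at $v\in\Sigma_0$, where every class in $H^1(K_v,\bT)$ is unramified.) The invariants of $\X_\cL$ are denoted by $\mu_\cL(f)$ and $\lambda_\cL(f)$. Let $H^1_\Gr(K_v,W)$ be the image of $H^1(K_v,W')$ in $H^1(K_v,W)$, and put
\[
\ck(f)=\coker\bigl(\loc_\p\colon S_{\Gr,\Gr}\to H^1_\Gr(K_\p,\bT)\bigr).
\]

Let $\iota$ be the involution of $\Lambda$ that inverts $\Gamma$. Twisting by $\iota$ preserves ranks, $\mu$ and $\lambda$, so we shall not distinguish $\iota$-semilinear maps from linear ones. Complex conjugation gives an $\iota$-semilinear isomorphism
\begin{equation}\label{eq:swap}
\X_{a,b}\simeq\X_{b,a}.
\end{equation}
The determinant pairing $T\times T\to\cO(1)$ makes $\bT$ the Cartier dual of $\bA$, and $\bT''$ that of $\bA'$, again up to $\iota$. Under local duality, the conditions $\emptyset,\Gr,0$ on $\bA$ therefore have orthogonal complements $0,\Gr,\emptyset$ on $\bT$. Given local conditions $\cF_v\subset\cG_v\subset H^1(K_v,\bA)$ for $v\in\Sigma$, Poitou--Tate duality \cite[Theorem 2.3.4]{MR} gives an exact sequence
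\begin{equation}\label{eq:PT}
\Sel_{\cF^\perp}(\bT)\xrightarrow{\loc}\bigoplus_{v\in\Sigma}\cF_v^\perp/\cG_v^\perp\to\Sel_\cG(\bA)^\vee\to\Sel_\cF(\bA)^\vee\to0,
\end{equation}
in which $\cF_v^\perp/\cG_v^\perp\simeq(\cG_v/\cF_v)^\vee$.

\subsection{Local cohomology at $p$}

\begin{lemma}\label{lem:local}
Let $v\mid p$.
\begin{enumerate}[(i)]
\item We have $H^0(K_v,\bar T')=0$. Any Galois isomorphism $\bar T_f\simeq\bar T_g$ carries $\bar T'_f$ onto $\bar T'_g$.
\item The groups $H^0(K_v,\bA)$ and $H^0(K_v,\bA'')$ are finite, while $H^0(K_v,\bT)$ and $H^0(K_v,\bT'')$ vanish.
\item The module $H^1(K_v,\bT'')\simeq H^1(K_v,\bA')^\vee$ is torsion-free of rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The reduction of $\epsilon$ has order $p-1$ on inertia, and $2\le 2r\le p-1$ by \textbf{(ord)}. So inertia acts nontrivially on $\bar T'$. If $f$ and $g$ have weights $2r$ and $2s$, then $0<r+s-1<p-1$. Thus inertia acts differently on $\bar T_f'$ and $\bar T_g''$, and the induced map between them is zero.

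(ii) If $r>1$, inertia acts nontrivially on $\bar T''=\bA''[\m]$, so $H^0(K_v,\bA'')=0$. If $r=1$, Frobenius acts on $A''$ by a root of $x^2-a_p(f)x+p$. This has complex absolute value $\sqrt p$, so it is not a root of unity. Since $v$ ramifies in $K_\infty$, there are finitely many $w\mid v$, each with finite residue field. Hence $H^0(K_v,\bA'')=\bigoplus_w H^0(K_{\infty,w},A'')$ is finite. By (i), $H^0(K_v,\bA)$ injects into this group. Applying $\Hom_\Lambda(\Lambda^\vee,-)$, which kills finite modules, gives the remaining claims.

(iii) The isomorphism is local duality, and the rank is given by the local Euler characteristic formula \cite[Proposition 1]{Gre}. Let $\psi$ be the character by which $G_{K_v}$ acts on $\bT''$, and let $\mathfrak a\subset\Lambda$ be the ideal generated by all $\psi(\sigma)-1$. Then $\Lambda/\mathfrak a$ is dual to $H^0(K_v,\bA'')$, so it is finite. Hence $\mathfrak a\not\subset(x)$ for every prime element $x\in\Lambda$. The $x$-torsion of $H^1(K_v,\bT'')$ is a quotient of $H^0(K_v,\bT''/x)=(\Lambda/x)[\mathfrak a]$, which vanishes because $\Lambda/x$ is a domain.
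\end{proof}

By (ii), we have $H^1_\Gr(K_\p,\bT)=H^1(K_\p,\bT')$, and
\[
U:=H^1_\Gr(K_\p,\bA)^\vee
\]
has finite index in $H^1(K_\p,\bA')^\vee$. By (iii), $U$ is torsion-free of rank one.

\subsection{The non-primitive Selmer complex}

Using continuous cochains, define a complex $C_\cL(W)$ by
\[
C^i_\cL(W)=C^i(G,W)\oplus\bigoplus_{v\mid p}C^{i-1}(K_v,W_v^-),\qquad d(x,y)=(dx,\ \loc(x)-dy).
\]
Its cohomology lies in a long exact sequence
\begin{equation}\label{eq:cone}
\cdots\to H^i(C_\cL(W))\to H^i(G,W)\to\bigoplus_{v\mid p}H^i(K_v,W_v^-)\to H^{i+1}(C_\cL(W))\to\cdots.
\end{equation}

We check that Lemma \ref{lem:complex} applies to $C_\cL(\bA)$. Its terms are filtered unions of finite powers of $\Lambda^\vee$. They are therefore discrete, and injective since $\Lambda$ is noetherian. Moreover,
\begin{equation}\label{eq:hom}
\Hom_\Lambda(P,C_\cL(\bA))=\begin{cases}C_\cL(\bar T)&\text{if }P=k,\\ C_\cL(\bA[\varpi])&\text{if }P=\Omega,\\ C_\cL(\bT)&\text{if }P=\Lambda^\vee.\end{cases}
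\end{equation}
For the last case, note that $P=(\Lambda/\m^n)^\vee$ gives the cochains of $\bT/\m^n$, and pass to the limit. By \eqref{eq:cone}, the numbers $h^i=\dim_kH^i(C_\cL(\bar T))$ are finite. Finally $H^0(G,\bar T)=0$, and hence $h^0=0$. Otherwise \textbf{(irr)} would force $G_\Q$ to act on $\bar T$ through $\Gal(K/\Q)$, which has no irreducible representation of dimension two.

Thus $\Y_\cL:=H^1(C_\cL(\bA))^\vee$ is finitely generated. By \eqref{eq:cone} and Lemma \ref{lem:local}(ii), we have $H^1(C_\cL(\bT))=S_\cL$, and there are maps
\begin{equation}\label{eq:XY}
\X_\cL\twoheadleftarrow\X_\cL^{\Sigma_0}\hookrightarrow\Y_\cL ,
\end{equation}
where the injection has finite cokernel. The kernel of the surjection is a quotient of $\bigoplus_{v\in\Sigma_0} H_v^\vee$, so it is finitely generated over $\cO$.

\begin{proposition}\label{prop:Y}\leavevmode
\begin{enumerate}[(i)]
\item If $f$ and $g$ are congruent, then $\Y_\cL(f)/\varpi\simeq\Y_\cL(g)/\varpi$.
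\item The module $\Y_{\emptyset,0}$ is the cokernel of a square matrix.
\item The rule $z\mapsto(t\mapsto z\otimes t)$ defines isomorphisms
\begin{align*}
S_\cL&\simeq\Hom_\Lambda(\Lambda^\vee,\Sel_\cL(\bA))=\X_\cL^*,\\
H^1_\Gr(K_\p,\bT)&\simeq\Hom_\Lambda(\Lambda^\vee,H^1_\Gr(K_\p,\bA))=U^*.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Lemma \ref{lem:complex}(i) with $P=\Omega$ shows that $\Y_\cL/\varpi$ is dual to $H^1(C_\cL(\bA[\varpi]))$. This group depends only on $\bar T$ and its filtrations at $p$, and the filtrations for $f$ and $g$ agree by Lemma \ref{lem:local}(i).

(ii) Consider \eqref{eq:cone} for $W=\bar T$ and $\cL=\{\emptyset,0\}$, so that the local terms are $H^i(K_\pbar,\bar T)$. The groups $G$ and $G_{K_\pbar}$ have $p$-cohomological dimension at most $2$. The map $H^2(G,\bar T)\to H^2(K_\pbar,\bar T)$ is onto by the Poitou--Tate sequence, because $\bar T$ is self-dual and $H^0(G,\bar T)=0$. Hence $h^i=0$ for $i\ge3$. By Tate's formulas, $\sum_i(-1)^i\dim_kH^i(-,\bar T)$ equals $-2$ both for $G$ and for $K_\pbar=\Q_p$. Therefore $h^1=h^2$, and Lemma \ref{lem:complex}(ii) applies.

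(iii) Lemma \ref{lem:complex}(i) with $P=\Lambda^\vee$ shows that the stated rule gives $S_\cL\simeq\Y_\cL^*$. The same lemma applies to $C^\bullet(K_\p,\bA')$, since $H^0(K_\p,\bar T')=0$, and gives $H^1(K_\p,\bT')\simeq(H^1(K_\p,\bA')^\vee)^*$. Now $M^*$ is unchanged on dividing $M$ by a torsion submodule. It is also unchanged on passing to a submodule of finite index, because $\mathrm{Ext}^1_\Lambda(F,\Lambda)=0$ for finite $F$. In view of \eqref{eq:XY}, the two targets are thus $\X_\cL^*$ and $U^*$.
\end{proof}

\subsection{Relations among the four Selmer groups}

From now on $\cL$ is one of the four pairs listed in \eqref{eq:e}.

\begin{proposition}\label{prop:four}
The module $\X_{\Gr,\emptyset}$ has rank one, and $\X_{\Gr,0}$ and $\ck(f)$ are torsion. For $\nu\in\{\mu,\lambda\}$ we have
\[
\nu(\X_\cL)+e_\cL\,\nu(\ck(f))=\nu(\X_{\emptyset,0}).
\]
\end{proposition}

\begin{proof}
The map $\loc_\p\colon\Sel_{\Gr,\emptyset}(\bA)\to H^1_\Gr(K_\p,\bA)$ has kernel $\Sel_{0,\emptyset}(\bA)$. Dually, there is an exact sequence
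\[
U\xrightarrow{u}\X_{\Gr,\emptyset}\to\X_{0,\emptyset}\to0.
\]
The last term is torsion by \textbf{(rank)} and \eqref{eq:swap}, so $\X_{\Gr,\emptyset}$ has rank at most one. It surjects onto $\X_{\Gr,\Gr}$, so its rank is exactly one. By Proposition \ref{prop:Y}(iii), $S_{\Gr,\emptyset}/S_{\Gr,\Gr}$ is then torsion. This quotient embeds in the torsion-free module $H^1(K_\pbar,\bT'')$, whence
\begin{equation}\label{eq:S}
S_{\Gr,\emptyset}=S_{\Gr,\Gr}.
\end{equation}
The isomorphisms of Proposition \ref{prop:Y}(iii) commute with localization, so they identify $u^*$ with $\loc_\p\colon S_{\Gr,\Gr}\to H^1_\Gr(K_\p,\bT)$. By Lemma \ref{lem:modules}(iv), $\ck(f)$ is torsion and
\[
\nu(\X_{0,\emptyset})=\nu(\X_{\Gr,\emptyset})+\nu(\ck(f)).
\]

Next apply \eqref{eq:PT} with $\cF$ and $\cG$ the conditions defining $\Sel_{\Gr,b}(\bA)$ and $\Sel_{\emptyset,b}(\bA)$, where $b\in\{0,\Gr\}$. The first term is $S_{\Gr,\Gr}$ in both cases, by \eqref{eq:S}, and the second is $H^1_\Gr(K_\p,\bT)$. We obtain exact sequences
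\[
0\to\ck(f)\to\X_{\emptyset,b}\to\X_{\Gr,b}\to0 .
\]
So $\X_{\Gr,0}$ is torsion, and Lemma \ref{lem:modules}(iii) gives
\[
\nu(\X_{\emptyset,0})=\nu(\X_{\Gr,0})+\nu(\ck(f)),\qquad \nu(\X_{\emptyset,\Gr})=\nu(\X_{\Gr,\Gr})+\nu(\ck(f)).
\]
The three equalities, together with \eqref{eq:swap}, prove the proposition.
\end{proof}

\section{Comparing $\mu$-invariants}\label{sec:mu}

\begin{theorem}\label{thm:mu}
Let $f$ and $g$ be congruent forms as in \S\ref{sec:notation}, and let $\cL$ be one of $\{\emptyset,0\}$, $\{\Gr,0\}$, $\{\Gr,\emptyset\}$, $\{\Gr,\Gr\}$. Then $\mu_\cL(f)=0$ if and only if $\mu_\cL(g)=0$.
\end{theorem}

\begin{proof}
The maps \eqref{eq:XY} become isomorphisms after localizing at $(\varpi)$, so $\X_\cL$ and $\Y_\cL$ have the same rank and $\mu$-invariant. By Lemma \ref{lem:modules}(i), this $\mu$-invariant vanishes exactly when
\[
\rank_\Omega\Y_\cL/\varpi=\rank_\Lambda\X_\cL .
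\]
The left side is the same for $f$ and $g$ by Proposition \ref{prop:Y}(i). So is the right side, by \textbf{(rank)} and Proposition \ref{prop:four}.
\end{proof}

\section{Comparing $\lambda$-invariants}\label{sec:lambda}

\begin{theorem}\label{thm:lambda}
Let $f$ and $g$ be congruent forms as in \S\ref{sec:notation}. Suppose that one of $\mu_{\emptyset,0}(f)$, $\mu_{\Gr,0}(f)$ and $\mu_{\Gr,\emptyset}(f)=\mu_{\emptyset,\Gr}(f)$ is zero. Then for each of the four pairs $\cL$ we have $\mu_\cL(f)=\mu_\cL(g)=0$ and
\[
\lambda_\cL(f)+\delta(\Sigma_0,f)+e_\cL\,\lambda(\ck(f))=\lambda_\cL(g)+\delta(\Sigma_0,g)+e_\cL\,\lambda(\ck(g)),
\]
with $e_\cL$ as in \eqref{eq:e}.
\end{theorem}

\begin{proof}
Proposition \ref{prop:four} gives $\mu_\cL(f)=\mu_{\Gr,\Gr}(f)+(2-e_\cL)\mu(\ck(f))$. The hypothesis therefore forces $\mu_{\Gr,\Gr}(f)=\mu(\ck(f))=0$. So all four $\mu$-invariants vanish for $f$, and by Theorem \ref{thm:mu} also for $g$.

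Apply \eqref{eq:PT} to the conditions defining $\Sel_{\emptyset,0}(\bA)\subset\Sel^{\Sigma_0}_{\emptyset,0}(\bA)$. The first term is $S_{0,\emptyset}\simeq\X_{0,\emptyset}^*=0$, so
\[
0\to\bigoplus_{v\in\Sigma_0}H_v^\vee\to\X^{\Sigma_0}_{\emptyset,0}\to\X_{\emptyset,0}\to0
\]
is exact. Using Proposition \ref{prop:four}, and then this sequence with \eqref{eq:XY}, we find
\[
\lambda_\cL(f)+e_\cL\,\lambda(\ck(f))+\delta(\Sigma_0,f)=\lambda_{\emptyset,0}(f)+\delta(\Sigma_0,f)=\lambda(\Y_{\emptyset,0}(f)).
\]
By Proposition \ref{prop:Y}(ii) and Lemma \ref{lem:modules}(ii), the last number is $\dim_k\Y_{\emptyset,0}(f)/\varpi$. The same holds for $g$, and the two dimensions agree by Proposition \ref{prop:Y}(i).
\end{proof}

\section{Relation to the formulas of Hatley--Lei and Nguyen}\label{sec:example}

Write $\Delta$ for the value of an invariant at $f$ minus its value at $g$. Theorem \ref{thm:lambda} says that
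\begin{equation}\label{eq:Delta}
\Delta\lambda_\cL=-\Delta\delta-e_\cL\,\Delta\lambda(\ck),
\end{equation}
whereas \cite[Theorems 5.5 and 5.8]{HL19} state that
\begin{equation}\label{eq:printed}
\Delta\lambda_{\emptyset,0}=\Delta\delta,\qquad\Delta\lambda_{\Gr,\emptyset}=\Delta\delta,\qquad\Delta\lambda_{\Gr,\Gr}=\Delta\delta+\Delta\lambda(\ck).
\end{equation}
The sign is only a slip, since the equations in the proof given there produce the sign in \eqref{eq:Delta}. Once it is reversed, the first formula is correct, and each of the other two holds precisely when $\Delta\lambda(\ck)=0$. We now show that this condition can fail.

Take $p=5$ and $K=\Q(\sqrt{-51})$. Let $f$ and $g$ correspond to the elliptic curves with Cremona labels 19a1 and 817b1, and let $\Sigma_0$ consist of the primes above $19$ and $43$. We quote the following numerical facts from \cite[Example 4.1]{Ngu}, without repeating the machine computations made there.
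\begin{itemize}
\item The two forms are congruent and admissible, and $a_5^2\not\equiv1\pmod 5$.
\item On both curves the Heegner point over $K$ has infinite order.
\item We have $\delta(\Sigma_0,f)=2$ and $\delta(\Sigma_0,g)=0$.
\end{itemize}
The representation $\bar T$ is irreducible because $a_2(f)=0$, and inertia at $19$ acts on it through a transvection, so both $5$-adic representations are surjective. Also $\mu_{\emptyset,0}(f)=0$. Indeed, $\Char(\X_{\emptyset,0})$ divides the square of the Bertolini--Darmon--Prasanna $p$-adic $L$-function, by \cite[Theorem B]{How1} and \cite[Theorem 5.2]{BCK}, and that function has $\mu$-invariant zero by \cite[Theorem B]{Hsi}. The pair thus satisfies the hypotheses of \cite{HL19} and of Theorem \ref{thm:lambda}.

For either curve, \cite[Theorem B]{How1} gives a pseudo-isomorphism $\X_{\Gr,\Gr}\sim\Lambda\oplus M\oplus M$, with $M$ torsion and $\Char(M)$ stable under $\iota$. By Kolyvagin's theorem and Mazur's control theorem, the $\Gamma$-coinvariants of $\X_{\Gr,\Gr}$ have $\Z_5$-rank one. So $\Char(M)$ does not vanish at the trivial character, which is the only character of $\Gamma$ equal to its inverse. Its zeros therefore come in pairs, and
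\begin{equation}\label{eq:mod4}
\lambda_{\Gr,\Gr}(f)\equiv\lambda_{\Gr,\Gr}(g)\equiv0\pmod4 .
\end{equation}
As $\Delta\delta=2$, it follows from \eqref{eq:Delta} that $\Delta\lambda(\ck)$ is odd. Hence all three formulas in \eqref{eq:printed} fail for this pair, and the last two fail with either sign.

In particular, the term $\lambda(\ck)$ cannot be removed from Theorem \ref{thm:lambda}. In \cite[Lemma 3.1]{Ngu} it is asserted to depend only on $\bar T$ when $\X_{\Gr,\Gr}$ has no nonzero finite submodule, and the value $\lambda_{\Gr,\Gr}(g)=2$ is deduced for the pair above. That value is incompatible with \eqref{eq:mod4}. The discrepancy appears to come from the dimension count in that lemma, which treats the residual global-to-local map for $\{\Gr,\Gr\}$ as surjective.

\end{document}
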